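# Conformally Kähler Ricci shrinkers in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify complete four-dimensional gradient shrinking Ricci solitons that are conformal to Kähler metrics, with no assumption on the potential, the conformal factor, curvature or symmetry. Up to covering, such a soliton is Kähler, the Page metric, the Chen–LeBrun–Weber metric, or the round cylinder $S^3\times\mathbb R$. In particular, H.-D. Cao's conjecture on compact Hermitian shrinkers holds for all conformally Kähler metrics.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold $(M,\hat g)$ with a function $f$ such that
$$\widehat{\rm Ric}+\hat\nabla df=\hat g .$$
It is *conformally Kähler* if $\varphi^2\hat g$ is Kähler for some function $\varphi>0$.

All known compact non-Einstein four-dimensional shrinkers are Kähler, and Tian asked whether there are others. Maschler [M1] raised the problem of finding solitons in the conformal classes of Kähler metrics. In 2012 Cao conjectured that every compact non-Einstein Hermitian four-dimensional shrinker is Kähler (see [X]). Dung, Ribeiro and Tran [DRT] ask under what additional condition a conformally Kähler shrinker must be Kähler.

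### Previous results

- LeBrun [L] classified compact Hermitian Einstein four-manifolds.
- Maschler [M1, M2] treated cases in which $f$ is a function of $\varphi$.
- Call $f$ *transnormal* if $|\hat\nabla f|$ is constant on each component of each regular level. For transnormal $f$, Ribeiro and Tran [RT] reduced the problem to the conformally flat or cohomogeneity-one case. Dung, Ribeiro and Tran [DRT] then classified the *noncompact* shrinkers with transnormal $f$.
- Deng and Wang [DeW] classified cohomogeneity-one shrinkers on $S^4$ and $S^2\times S^2$.
- Carson [Ca] excluded nontrivial warped products over surfaces, assuming bounded curvature.
- Xie [X] proved that almost-Kähler shrinkers are Kähler.

To my knowledge, the compact conformally Kähler case was open even for $U(2)$-invariant metrics on $\mathbb{CP}^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.

### New results

**Theorem A.** *The universal cover of a conformally Kähler four-dimensional shrinker is isometric to one of the following:*

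1. *a Kähler–Ricci shrinker;*
2. *the Page metric or the Chen–LeBrun–Weber metric;*
3. *the round cylinder $S^3\times\mathbb R$.*

**Corollary B.** *A compact conformally Kähler four-dimensional shrinker is Kähler or Einstein.*

The complex structure in case 1 need not be the given one. Kähler shrinker surfaces are classified [BCCD, LW], so Theorem A gives a complete list. Cao's conjecture for Hermitian metrics that are not conformally Kähler is not settled here.

There are two new ingredients. Sections 2–4 reduce the problem to the transnormal case. Section 5 solves the compact transnormal case. Only the noncompact transnormal case is quoted from [DRT], and Corollary B does not depend on it.

### Method

Derdzinski and Piccione [DP] study the equation $\alpha(\tau)\nabla d\tau+{\rm Ric}=\sigma g$ on Kähler manifolds. Its anti-invariant part makes $\nabla\tau$ holomorphic. The contracted differential identities then reduce to first-order equations, whose integrability forces either transnormality or an ODE for $\alpha$.

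We apply this idea to an equation containing the Hessians of two unrelated functions, $\varphi$ and $f$. Holomorphicity survives only along the level sets of $f$. The Hessian terms still cancel, in (2.8), and compactness of the level sets supplies the missing information.

### Results used

Normalize $f$ by $\hat\Delta f-|\hat\nabla f|^2=-2f$. For four-dimensional shrinkers we use the following facts.

**(F1)** $\hat g$ and $f$ are real analytic [DaW]. Hence, if $M$ is simply connected, local parallel tensors and local Killing fields extend to $M$ [KN, N].

**(F2)** The scalar curvature $4+2f-|\hat\nabla f|^2$ is nonnegative [Ch]. The function $f$ is proper and bounded below, and polynomials in $f$ are integrable against $e^{-f}d\hat V$ [CZ]. So is $|\hat\nabla df|^2$ [MS].

**(F3)** If $\delta W^+=0$, then $\hat g$ is Einstein or a finite quotient of $\mathbb R^4$, $S^2\times\mathbb R^2$ or $S^3\times\mathbb R$ [WWW].

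**(F4)** A compact Hermitian Einstein four-manifold is Kähler, or is homothetic to the Page or Chen–LeBrun–Weber metric [L].

**(F5)** A simply connected, noncompact, conformally Kähler shrinker with transnormal potential is $\mathbb R^4$, $S^2\times\mathbb R^2$, $S^3\times\mathbb R$, or the Kähler shrinker of Feldman–Ilmanen–Knopf [DRT, Corollary 1].

## 2. Structure equations

Until Section 6, $M$ is simply connected, $f$ is nonconstant, and $g=\varphi^2\hat g$ is Kähler, with complex structure $J$ and Kähler form $\omega$.

The form $\varphi^{-3}\omega$ is a conformal Killing form of $\hat g$. Such forms solve an overdetermined elliptic linear system [S], here with analytic coefficients. So $\varphi$ and $J$ are real analytic. We use analytic continuation freely.

Subscripts denote covariant derivatives of $g$ in a unitary frame, so that $\Delta u=2u_{i\bar i}$. For $(1,0)$-forms put $\langle Z,Z'\rangle=Z_i\overline{Z'_i}$. Define
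$$X=\partial\varphi,\qquad Y=\varphi\,\partial f,\qquad a=\langle X,X\rangle,\quad b=\langle X,Y\rangle,\quad c=\langle Y,Y\rangle=\tfrac12|\hat\nabla f|_{\hat g}^2,$$
$$P_{i\bar j}=\varphi_{i\bar j},\qquad Q_{i\bar j}=\varphi f_{i\bar j}+\varphi_if_{\bar j}+f_i\varphi_{\bar j},\qquad k=\varphi\operatorname{tr}P-2a .$$
We regard $P$, $Q$ and ${\rm Ric}$ as self-adjoint operators on $(1,0)$-forms, with $(PZ)_i=P_{i\bar j}Z_j$.

By the conformal change formulas, the soliton equation and the normalization of $f$ become
$$2\varphi_{ij}+\varphi f_{ij}+\varphi_if_j+f_i\varphi_j=0,\tag{2.1}$$
$$\varphi\,{\rm Ric}+2P+Q=\varphi\sigma\,{\rm Id},\qquad \varphi^2\sigma=1-2\varphi\operatorname{tr}P+6a+b+\bar b,\tag{2.2}$$
$$\varphi\operatorname{tr}Q=2\theta,\qquad \theta:=b+\bar b+\tfrac12(c-f).\tag{2.3}$$
We compute on the dense open set where $df\neq0$.

**Lemma 2.1.** *There is a complex-valued function $n$ with $\partial n\wedge\partial f=0$ such that*
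$$X_{i,j}=nY_if_j,\qquad Y_{i,j}=-(X_i+2nY_i)f_j.\tag{2.4}$$

*Proof.* Equation (2.1) says $(\varphi(f+2))_{ij}=f\varphi_{ij}$. Third derivatives of type $(3,0)$ are symmetric, because the curvature has type $(1,1)$. Hence $f_l\varphi_{ij}=f_j\varphi_{il}$, so $\varphi_{ij}=n\varphi f_if_j$ for some $n$. With (2.1) this gives (2.4). Symmetry of $X_{i,jl}$ in $j,l$ then gives $n_lf_j=n_jf_l$. ∎

The function $nc^2=\varphi^3\varphi_{ij}f_{\bar i}f_{\bar j}$ is analytic on all of $M$. Since $X_{i,\bar j}=P_{i\bar j}$ and $Y_{i,\bar j}=Q_{i\bar j}-X_if_{\bar j}$, we get
$$\begin{aligned}
\partial a&=PX+n\bar b\,\partial f, &\qquad \partial b&=QX+(nc-a)\partial f,\\
\partial\bar b&=PY-(a+2n\bar b)\partial f, & \partial c&=QY-(b+\bar b+2nc)\partial f .
\end{aligned}\tag{2.5}$$
As $\langle QY,Y\rangle$ is real, the last formula gives
$$\varphi\operatorname{Im}\langle\partial c,Y\rangle=-2c^2\operatorname{Im}n.\tag{2.6}$$

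**Lemma 2.2.** *Let $m=(nY_i)_{,\bar i}$. Then*
$$\varphi\,Q(X+nY)=(\theta+nc)X+\tfrac12\big(k+nc+6n\bar b-2\varphi m\big)Y,\tag{2.7}$$
$$\partial k=\big(3k-1+\tfrac12(c-f)\big)\frac{\partial\varphi}{\varphi}+\tfrac12(k+nc)\,\partial f.\tag{2.8}$$

*Proof.* For any $(1,0)$-form $Z$, the Ricci identity and the definition of $Q$ give
$$(Z_{i,\bar i})_j=Z_{i,j\bar i}-R_{j\bar i}Z_i,\qquad \varphi f_{j\bar i}Z_i=(QZ)_j-\langle Z,Y\rangle X_j/\varphi-\langle Z,X\rangle f_j .$$
Apply these to $X$ and $Y$, using (2.2) and (2.4):
$$\varphi\,\partial\operatorname{tr}P=(2P+Q)X+nQY-(\varphi^2\sigma+nc)\frac X\varphi+(\varphi m-n\bar b)\partial f,\tag{2.9}$$
$$\varphi\,\partial(Y_{i,\bar i})=(2P+Q)Y-Q(X+2nY)+(b+2nc)\frac X\varphi+(a+2n\bar b-\varphi\operatorname{tr}P-2\varphi m-\varphi^2\sigma)\partial f .$$
On the other hand, $\varphi Y_{i,\bar i}=2\theta-b$. Differentiating this with (2.5) gives
$$\varphi\,\partial(Y_{i,\bar i})=(2P+Q)Y+QX-(2\theta-b)\frac X\varphi-(1+3a+b+\bar b+nc+4n\bar b)\partial f .$$
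Comparing the last two formulas proves (2.7).

By (2.9) and (2.5),
$$\partial k=Q(X+nY)+(\varphi\operatorname{tr}P-\varphi^2\sigma-nc)\frac X\varphi+(\varphi m-3n\bar b)\partial f .$$
Substituting (2.7) gives (2.8). ∎

For the real function $y=2e^{-f/2}\varphi^{-3}\big(k-\tfrac16(f+2)\big)$, equation (2.8) reads
$$\partial y=e^{-f/2}\varphi^{-3}\Big(c\,\frac{\partial\varphi}\varphi+\big(nc+\tfrac16f\big)\partial f\Big).\tag{2.10}$$

On a regular level of $f$, let $H=\ker\partial f$ be the real distribution of complex tangent lines. We write $d_H$ for the restriction of $d$ to $H$.

## 3. The case $X\wedge Y\not\equiv0$

**Proposition 3.1.** *If $X\wedge Y\not\equiv0$, then $W^+=0$ or $\hat g$ is Kähler.*

Where $X\wedge Y\ne0$, define a derivation $E$ by
$$\partial u\equiv (Eu)\,\partial\varphi/\varphi \pmod{\partial f}.$$
Thus $Ef=En=0$. Put $G=Ec$. Applying $\partial$ to (2.10) gives
$$\varphi\,\partial c=G\,(X+nY)+\big(\tfrac12(c-f)-3nc\big)Y.\tag{3.1}$$
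Write $\nu=\operatorname{Im}n$. Pairing (3.1) with $Y$ and using (2.6), we obtain
$$\operatorname{Im}\big(G(b+nc)\big)=\nu c^2.\tag{3.2}$$

### Step 1: $n$ is real

Suppose $\nu\not\equiv0$.

*Choice of a level.* By (2.4), $(X\wedge Y)_{,j}=-2nf_j\,X\wedge Y$. The form $n\,\partial f$ is $\partial$-closed, hence locally $\partial$-exact. So, up to a nonvanishing local factor, $X\wedge Y$ is dual to an antiholomorphic bivector field. Its zero set in $\{df\ne0\}$ is therefore a complex curve or empty. Only countably many levels of $f$ contain a component of this curve.

Since $f$ is proper, we can choose a compact component $\Sigma$ of a regular level such that $f\ne0$ on $\Sigma$, $\nu|_\Sigma\not\equiv0$, and $\Sigma\cap\{X\wedge Y=0\}$ has dimension at most one. The complement $\Sigma^*$ of this set in $\Sigma$ is connected and dense.

*A CR vector field.* Let $V=\varphi\nabla^{1,0}f$ and $T=i(\bar V-V)=-\varphi J\nabla f$. The field $T$ is tangent to $\Sigma$ and transverse to $H$.

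By (2.4), the coefficients of $V$ in holomorphic coordinates are CR functions on $\Sigma$. So, for any $(0,1)$ field $\bar L$ tangent to $\Sigma$, the bracket $[T,\bar L]$ annihilates holomorphic functions. Hence the flow of $T$ preserves $H$. If $\eta$ is the 1-form on $\Sigma$ with kernel $H$ and $\eta(T)=1$, it follows that $\iota_Td\eta=0$.

For real $u$ we have $Tu=2\operatorname{Im}\langle\partial u,Y\rangle$. In particular,
$$T\varphi=2\operatorname{Im}b,\qquad Tc=-4\nu c^2/\varphi .$$
The Hamiltonian field $J\nabla f$ preserves a smooth measure on $\Sigma$, so $\nu c^2\varphi^{-2}$ has integral zero. Thus **$\nu$ changes sign on $\Sigma^*$.**

*Integrability conditions.* Restricted to $\Sigma$, equation (2.10) says
$$e^{f/2}dy=c\varphi^{-4}d\varphi+2\nu c^2\varphi^{-4}\eta .$$
The right side is therefore closed. Evaluating its exterior derivative on $H\times H$ and on $T\times H$ gives
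$$d_Hc\wedge d_H\varphi=-2\nu c^2\,d\eta|_H,\qquad d_H(\nu c^2\varphi^{-2})=-\varphi^{-2}\operatorname{Im}b\;d_Hc.\tag{3.3}$$

On $\Sigma^*$ we have $\varphi\,d_Hc=(G\,\partial\varphi+\bar G\,\bar\partial\varphi)|_H$ and $d_H\varphi\neq0$. The first equation of (3.3) thus gives $\operatorname{Im}G=O(|\nu|)$, locally uniformly. Then (3.2) gives $G\operatorname{Im}b=O(|\nu|)$. The second equation of (3.3) now gives $d_H\nu=O(|\nu|)$.

By Gronwall's inequality, a curve in $\Sigma^*$ that is tangent to $H$ and starts in $\{\nu=0\}$ stays there. This analytic set separates $\Sigma^*$, so near some point it is a smooth surface. That surface is tangent to $H$, and so are its images under the flow of $T$. Hence $H$ is integrable on an open set, and by analyticity on all of $\Sigma$. Consequently $d\eta=0$.

*The contradiction.* The leaves of a closed nonsingular 1-form on a compact connected manifold are all compact or all dense. The function $n$ is antiholomorphic on the leaves. In either case the maximum principle makes it constant on each leaf, so $d_H\nu=0$.

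By (3.3), $G$ is real, and (3.2) becomes $G\operatorname{Im}b=\nu c(c-G)$. The second equation of (3.3) becomes $2\nu c(G-c)=\nu c(G-c)$. Therefore $Ec=c$ on $\Sigma^*$.

The form $Z=X-(b/c)Y$ is orthogonal to $Y$. The Levi form of $\Sigma$ vanishes, so $\langle QZ,Z\rangle=0$, and $QZ$ is a multiple of $Y$. By (2.5), $E(b/c)=0$, so $Eb=b$.

The $X$-component of (2.7) is $Eb+nEc=\theta+nc$. Hence $\theta=b$, that is, $b=\frac12(f-c)$. Applying $E$, which differentiates along $\Sigma$, gives $b=-\frac12c$. So $f=0$ on $\Sigma$, contrary to our choice. This proves $\nu\equiv0$.

### Step 2: $W^+=0$ or $n=0$

Work on a small open set where $X\wedge Y\ne0$ and $f\neq 0$. Since $n$ is real, (2.10) shows that $y$ is a function of $(\varphi,f)$. Hence so are $k$, $c$ and $n$. On such functions $E=\varphi\,\partial_\varphi$, so $n=n(f)$. Put
$$U=X+nY,\qquad A=\langle U,U\rangle,\qquad B=\langle U,Y\rangle=b+nc,$$
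$$\rho=n'+n-n^2,\qquad \Lambda=k+3nf-2\rho c .$$
We have $\varphi m=n'c+n(2\theta-b)$. So (2.5), (3.1) and (2.7) give
$$\varphi QY=GU+(\theta-nc)Y,\qquad \varphi QU=(\theta+nc)U+\big(\tfrac12\Lambda-2nB\big)Y.\tag{3.4}$$
The identity $\langle QU,Y\rangle=\langle U,QY\rangle$ becomes
$$2GA=c\Lambda.\tag{3.5}$$

If $G\equiv0$, then $\Lambda=0$, so $Ek=0$. Tracing (2.2) and using (2.8) gives
$$\varphi^2\,{\rm Scal}_g=4-12k-2(c-f)=-4Ek=0 .$$
A scalar-flat Kähler surface has $W^+=0$, as required.

We may therefore assume $G\ne0$. By (3.2), $b$ is real. Equating $\partial b$ and $\partial\bar b$ in (2.5) gives
$$\varphi(P+nQ)Y=\varphi QU+n(2b+c)Y .$$
Also $\partial A\equiv(P+nQ)U$ modulo $Y$, by (2.5). Computing the trace of $\varphi(P+nQ)$ in the basis $U,Y$ therefore gives
$$k+2a+2n\theta=EA+\tfrac12\Lambda-2nB+n(2b+c).$$
This simplifies to
$$EA=2A+k-\tfrac12\Lambda-nf.\tag{3.6}$$
Eliminating $A$ by (3.5), we find
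$$\frac{4nf}{c}=2\rho+\tfrac12(2-E)\frac{\Lambda}{G}.\tag{3.7}$$

We now separate variables. By (3.1) and (2.8),
$$(\partial_f-nE)c=(\tfrac12-3n)c-\tfrac12f,\qquad (\partial_f-nE)k=(\tfrac12-3n)k+n(1+\tfrac12f).\tag{3.8}$$
Let $R=\exp\int n\,df$, $\xi=\varphi R$ and $w=e^{f/2}R^{-3}$. In the coordinates $(\xi,f)$ we have $E=\xi\partial_\xi$, and (3.8) integrates to
$$c=w(f)\big(C(\xi)+\gamma(f)\big),\qquad k=w(f)\big(K(\xi)+\kappa(f)\big).$$
Here $\gamma'=-f/(2w)\ne0$, and $C'\neq0$ because $G=w\xi C'$.

The right side of (3.7) is thus a finite sum of products of a function of $\xi$ and a function of $f$. The function $1/(C(\xi)+\gamma(f))$ is not such a sum on any open set, because Cauchy matrices $\big(1/(C_i+\gamma_j)\big)$ of every size are invertible. Therefore $n=0$.

### Step 3: the opposite Kähler structure

With $n=0$, equations (3.5) and (3.8) show that $a/c=k/(2G)$ depends only on $\varphi$. Equation (3.6) gives $E(a/c)=2a/c$. Hence $a=r^2\varphi^2c$ for a constant $r>0$. Since $b$ is real, the functions
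$$\xi_\pm=f\pm\frac1{r\varphi}$$
satisfy $\langle\partial\xi_+,\partial\xi_-\rangle=0$. What remains is the usual orthotoric computation (compare [ACG]).

We have $\varphi_{ij}=(\varphi f)_{ij}=0$ and $\operatorname{Im}b=0$. So $\varphi$ and $\varphi f$ are Poisson-commuting Hamiltonians of holomorphic Killing fields $K_1,K_2$. The commuting frame $K_1,K_2,JK_1,JK_2$ has a closed dual coframe $dt_1,dt_2,Jdt_1,Jdt_2$, and
$$\omega=d\varphi\wedge dt_1+d(\varphi f)\wedge dt_2=\omega_++\omega_-,\qquad \omega_\pm=\mp\tfrac r2\varphi^2\,d\xi_\pm\wedge(dt_1+\xi_\mp dt_2).$$
The forms $Jd\xi_\pm$ lie in the span of $dt_1,dt_2$. By orthogonality, $\omega_\pm$ are therefore the area forms of two orthogonal complex lines, and $J(dt_1+\xi_\mp dt_2)$ is a multiple of $d\xi_\pm$. Thus
$$Jdt_2=v_+d\xi_++v_-d\xi_-,\qquad Jdt_1=-\xi_+v_+d\xi_+-\xi_-v_-d\xi_-$$
for some functions $v_\pm$. Both forms are closed and $\xi_+\ne\xi_-$, so $v_\pm$ depends only on $\xi_\pm$.

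Let $I$ equal $-J$ on the first line and $J$ on the second. The forms $I\,dt_j$ are obtained by changing the sign of $v_+$, so they are closed, and $I$ is integrable. The fundamental form of $(\hat g,I)$ is
$$\varphi^{-2}(\omega_--\omega_+)=\tfrac r2\big(d(\xi_++\xi_-)\wedge dt_1+d(\xi_+\xi_-)\wedge dt_2\big),$$
which is closed. So $\hat g$ is Kähler on an open set, and by (F1) on $M$. This proves Proposition 3.1. ∎

## 4. The case $X\wedge Y\equiv0$

**Proposition 4.1.** *Suppose $X\wedge Y\equiv0$ and $\varphi$ is nonconstant. Then $f$ is transnormal, and on some open set*
$$\hat g=dt^2+p(t)^2\eta^2+q(t)^2h,\qquad f=f(t),\tag{4.1}$$
*where $h$ is a surface metric of constant curvature and $d\eta=2\omega_h$.*

*Proof.* Write $X=zY$ with $z$ complex-valued. Then $b=zc$ and $ac=|b|^2$. By (2.4),
$$\partial z=(z^2+2nz+n)\,\partial f.\tag{4.2}$$
By (2.7), $(z+n)QY$ is a multiple of $Y$. So either $z+n\equiv0$, or $Y$ is everywhere an eigenvector of $Q$. We consider three cases.

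**Case (a): $z+n\equiv0$.** Equation (2.10) gives $dy=\frac16e^{-f/2}\varphi^{-3}f\,df$. So $\varphi$ is locally a function of $f$, with $z=\varphi'/\varphi$. Equation (4.2) becomes
$$z'=-z-z^2 .$$
This is the equation $2\,d\alpha/d\tau+\alpha^2=4$ of [DP], with $\alpha=4z+2$ and $\tau=f/2$.

Now $\varphi m=zf-2z^2c$, and (2.7) reduces to $k=3zf$. Substituting in (2.8) gives $z(1-f-3zf)=0$. The function $(1-f)/(3f)$ does not solve $z'=-z-z^2$ on any interval. So $z=0$ and $\varphi$ is constant, a contradiction.

**Case (b): $Y$ is an eigenvector of $Q$, and $H$ is integrable.** The other eigenvalue of $Q$ is $\varphi$ times the Levi form, so it vanishes. The formulas for $Y_{i,j}$ and $Y_{i,\bar j}$ then show that the line spanned by $Y$ is parallel.

Thus $g$ is locally a product of surfaces, and $\varphi,f$ are functions on the first factor. By (2.2), $\sigma$ equals the curvature of the second factor, so it is constant. Also $\varphi PY=(k+2a)Y$ and $\varphi QY=2\theta Y$. Equations (2.5) and (2.7) become
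$$\partial b=(2\theta z+nc-a)\partial f,\qquad\partial\bar b=(k+a-2n\bar b)\partial f,\qquad\partial c=(2\theta-b-\bar b-2nc)\partial f,$$
$$2\varphi m=k+nc+6n\bar b+2nb-2\theta z-4\theta n .$$
For the operator $\delta(u)=\varphi\,(uY_i)_{,\bar i}$, these give
$$\begin{aligned}
\delta(2nc)&=ck-2\theta b+nc^2+4n\bar bc-4|n|^2c^2,\\
\delta(b)&=ck+2\theta b+|b|^2-b^2-2\bar nbc,\\
\delta(\bar b)&=4\theta\bar b+\bar nc^2-2|b|^2 .
\end{aligned}$$
Put $F=2nc-b+\bar b$. Since $(e^{-f}Ff_i)_{,\bar i}=e^{-f}\varphi^{-2}\big(\delta(F)-(c+\bar b)F\big)$, we obtain
$$\operatorname{Re}\,(e^{-f}Ff_i)_{,\bar i}=-e^{-f}\varphi^{-2}\,\Omega,\qquad \Omega=|2nc-b|^2+|b|^2.\tag{4.3}$$
The form $F\partial f$ is smooth on $M$, because $ncf_i=\varphi\varphi_{ij}f_{\bar j}$.

Let $\psi=\psi(f)$ be a cutoff equal to $1$ for $f\le j$ and $0$ for $f\ge j+1$, with $|\psi'|\le2$. Multiply (4.3) by $\psi^2$ and integrate against $dV_g=\varphi^4d\hat V$. Since $(\operatorname{Re}F)^2\le2\Omega$, the Cauchy–Schwarz inequality gives
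$$\int\psi^2\,\Omega\,\varphi^2e^{-f}d\hat V\le8\int(\psi')^2c^2\varphi^2e^{-f}d\hat V.\tag{4.4}$$

We claim that the right side tends to zero as $j\to\infty$. The formula for $\sigma$ in (2.2) says $\sigma\varphi^2=1-(\hat\Delta-\hat\nabla_{\hat\nabla f})\log\varphi$. So every compactly supported function $\phi(f)$ satisfies
$$\sigma\int\phi\,\varphi^2e^{-f}d\hat V=\int\big(\phi+\phi'\,(b+\bar b)\big)e^{-f}d\hat V .$$
Here $-(b+\bar b)$ is the $\hat g$-eigenvalue of $\hat\nabla df$ on $H$, so it lies in $L^2(e^{-f}d\hat V)$ by (F2). Taking $\phi=\psi$ and letting $j\to\infty$ shows that $\sigma>0$. Taking $\phi=(1+f^2)\psi$ shows that $(1+f^2)\varphi^2e^{-f}$ is integrable. Since $c\le f+2$, the claim follows.

Thus $\Omega=0$. So $z=0$ and $\varphi$ is constant, again a contradiction.

**Case (c): $Y$ is an eigenvector of $Q$, and $H$ is not integrable.** We have $d_H\varphi=0$, and $d_Hc=0$ by (2.5). On an open set where $H$ is a contact distribution on the levels, $\varphi$ and $c$ are therefore functions of $f$. Hence $dc\wedge df\equiv0$, and $f$ is transnormal.

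By (2.6), $n$ is real. So $d_Hn=0$, and $n=n(f)$. Since $f_{ij}=-2(z+n)f_if_j$, a nonconstant solution $\tau(f)$ of $\tau''=2(z+n)\tau'$ is a Killing potential. Both $|\nabla\tau|^2$ and, by (2.3), $\Delta\tau$ are functions of $\tau$.

The identities $2\nabla d\tau(\nabla\tau,\cdot)=d|\nabla\tau|^2$ and $2\,{\rm Ric}(\nabla\tau,\cdot)=-d\Delta\tau$ show that $H$ consists of eigenvectors of $\nabla d\tau$ and ${\rm Ric}$. By [DM, Theorem 18.1], a Kähler metric with such a potential has locally the Calabi form
$$g=d\tau^2/\Theta(\tau)+\Theta(\tau)\eta^2+l(\tau)h,\qquad d\eta=l'\omega_h,$$
with $l$ affine. Here $l'\ne0$, because $H$ is not integrable. Rescaling $\eta$ and dividing by $\varphi^2$ gives (4.1). The $H$-component of the soliton equation makes the curvature of $h$ a function of $t$, hence a constant. This normal form also appears in [RT]. ∎

## 5. The compact cohomogeneity-one case

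**Proposition 5.1.** *Let $M$ be a compact simply connected shrinker with $f$ nonconstant. If (4.1) holds on an open set, then $\hat g$ is Kähler.*

Apart from (4.1), the notation in this section is independent of the preceding ones. The variables $S$ and $u$ below, and the strategy of locating the first zero of $u+1$, are taken from the noncompact analysis in [DRT].

### Global form of the metric

The Killing fields of $h$ lift to Killing fields of (4.1) that preserve $f$. These lifts and the vertical Killing field extend to $M$ by (F1). Since the isometry group is compact, $h$ has positive curvature. We normalize it to be $4$.

Then $SU(2)$ acts with cohomogeneity one. The vertical field is invariant, so the principal orbits are lens spaces $S^3/\mathbb Z_d$, with $\mathbb Z_d$ in the Hopf circle. As $M$ is compact and simply connected, the orbit space is an interval $[0,L]$ with two singular orbits. By analyticity, (4.1) holds on $(0,L)$.

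Each end has one of the two standard types. In terms of the distance $t$ to that end:

- at a **bolt**, $p$ is odd with $\dot p=d$, while $q>0$ and $f$ are even;
- at a **nut**, $d=1$, the functions $p/t$, $q/t$, $f$ are even, and $p/t,\,q/t\to1$.

The soliton equations are
$$\frac{\ddot p}p=\Big(\dot f-2\frac{\dot q}q\Big)\frac{\dot p}p+\frac{2p^2}{q^4}-1,\qquad 
\frac{\ddot q}q=\Big(\dot f-\frac{\dot p}p-\frac{\dot q}q\Big)\frac{\dot q}q+\frac4{q^2}-\frac{2p^2}{q^4}-1,\qquad 
\ddot f=1+\frac{\ddot p}p+2\frac{\ddot q}q .$$

### Monotonicity of $f$

We first show that $\dot f\neq0$ on $(0,L)$ (compare [DeW, Lemma 3.4]). Let $\vartheta=f-\log(pq^2)$. Then
$$\ddot\vartheta=1+(\dot p/p)^2+2(\dot q/q)^2,\qquad \ddot f-\dot\vartheta\dot f=-2f .$$
Suppose $\dot f(t_0)=0$ with $0<t_0<L$. Reversing $t$ if necessary, assume $\dot\vartheta(t_0)\ge0$, so that $\dot\vartheta\ge t-t_0$ for $t\ge t_0$. Let $t_1\le L$ be the next zero of $\dot f$, and let $F=|\dot f|$ on $[t_0,t_1]$. Then
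$$\frac d{dt}\Big[e^{-\vartheta}\big((t-t_0)\dot F-F\big)\Big]=e^{-\vartheta}F\big((t-t_0)(\ddot\vartheta-2)+\dot\vartheta\big)\ge e^{-\vartheta}F\,(t-t_0)(\ddot\vartheta-1).$$
The bracket vanishes at $t_0$ and is nonpositive at $t_1$. So $p$ is constant, which is impossible. We orient $t$ so that $\dot f>0$.

### New variables

Let a prime denote $d/ds$, where $ds=pq^{-2}dt$. Set
$$\beta=q^2,\quad S=\frac{p^2}{q^2},\quad v=1-S,\quad u=\frac{q\dot q}{p}=\frac{\beta'}{2\beta},\quad \chi=f'>0,$$
$$\mu=\beta e^{-f},\quad N=\mu'/\mu=2u-\chi,\quad \zeta=u^2-1-u',\quad D=S'+uS .$$
The soliton equations become
$$(\mu Su)'=\mu(4-2S-\beta),\qquad(\mu v')'=8\mu v,\qquad(\chi/\beta)'=-2\zeta/\beta.\tag{5.1}$$
They imply
$$N'=2(u^2-1)-2u\chi=\tfrac12(N^2-\chi^2)-2,\tag{5.2}$$
$$(\mu D)'=\mu(6S-4-\beta).\tag{5.3}$$
Solve the first equation of (5.1) for $\beta$ and substitute in $\beta'=2u\beta$. The result has two equivalent forms:
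$$\Gamma'=2e^{-f}(u^2-1)SD,\qquad \Gamma:=e^{-f}S^2u',\tag{5.4}$$
$$Z'=\mu S^2\chi(1-u^2),\qquad Z:=\mu S^2\zeta.\tag{5.5}$$

A bolt lies at finite $s$. All these functions are smooth there, with $S=0$ and $S'=\pm2d$. A nut lies at $s=\mp\infty$, where $u\to\pm1$ and $\beta,v,v',u',\chi\to0$. Upper signs refer to the left end. In all cases, **$\Gamma$ and $Z$ tend to zero at both ends.**

If $u\equiv1$, the Hermitian form $p\,dt\wedge\eta+q^2\omega_h$ is closed, and $\hat g$ is Kähler. We assume $u\not\equiv1$ and derive a contradiction.

### Step 1: $u<1$, and hence $N<2$, in the interior

The pair $(u,Z)$ solves (5.5) together with $u'=u^2-1-Z/(\mu S^2)$. By uniqueness, it never equals $(1,0)$ in the interior. Suppose $u\ge1$ at an interior point.

If $Z\le0$ there, then to the right $u>1$ and $Z$ is negative and decreasing. If $Z>0$ there, then to the left $u>1$ and $Z$ is at least its value at that point. Both conclusions contradict the vanishing of $Z$ at the ends.

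### Step 2: the left end is a bolt and $d=1$

By (5.1) and the maximum principle, either $v\equiv0$, or $v>0$ in the interior and at least one end is a bolt. If $v\equiv0$, then $\hat g$ is conformally flat, and $f$ is constant by (F3). So $v>0$, and $\mu v'$ is strictly increasing. Equation (5.1) gives
$$\big(e^{4s}(v'-2v)\big)'=e^{4s}(2-N)v',\qquad\big(e^{-2s}(v'+4v)\big)'=e^{-2s}(2-N)v' .$$

Suppose the left end is a nut. Then $v'>0$, and the first identity gives $v'>2v$ at the right end. But that end is a bolt with $d=1$, where $v'=2v=2$. So the left end is a bolt. We place it at $s=0$, and a subscript $0$ denotes values there.

If $d\ge2$, then $v'+4v\le0$ at $s=0$. By the second identity, $e^{-2s}(v'+4v)$ is negative and decreasing for $s>0$. This is incompatible with both types of right end. So $d=1$.

### Step 3: two inequalities

By (5.2), once $N\le-2$, we have $N<-2$ afterwards. On the initial interval where $v'<0$,
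$$\big(e^{-4s}(v'+2v)\big)'=e^{-4s}(N+2)|v'| .$$
So $e^{-4s}(v'+2v)$ first increases and then decreases, where either phase may be empty. It starts at zero and has a nonnegative limit at the right end of this interval. Therefore
$$S'\le2(1-S)\ \text{ everywhere},\qquad N_0>-2.\tag{5.6}$$
With $y_0=1+u_0$, the second inequality says $0\le\chi_0<2y_0$. In particular, $u_0>-1$.

### Step 4: $u$ crosses $-1$ and then turns

While $|u|<1$, the function $Z$ increases from zero. Since $Z$ vanishes at the right end, $u$ reaches $-1$ at a first interior point $s_1$. On $(0,s_1]$ we have $\zeta>0$ and $u'<0$.

Let $(0,s_2)$ be the maximal interval on which $u'<0$. Then $s_2>s_1$ is finite, because $u\to-1$ at a right nut. Also $\Gamma(s_2)=0$, while $\Gamma<0$ just before $s_2$. By (5.4), $D(s_2)\ge0$.

At a right bolt $D=-2$, so $s_2$ is an interior point, and $S'\ge|u|S>S$ there. By (5.6), $S(s_2)<2/3$. Since $\mu v'$ increases, $S'>0$ on $[0,s_2]$. By (5.3), $\mu D$ strictly decreases on this interval. Hence
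$$S'>0,\qquad S<\tfrac23,\qquad D>0\qquad\text{on }[0,s_2).\tag{5.7}$$

### Step 5: $e^{2s_1}\ge5/2$

On $(0,s_1]$, equations (5.4) and (5.7) give
$$u''=(\chi+2u)u'+2\zeta D/S\ \ge\ (\chi+2u)u' .$$
By (5.5), $\zeta_0=0$. Therefore
$$-u'\le(1-u_0^2)\,e^{f-f_0}\beta/\beta_0 .$$
Put $I(s)=\int_0^s\beta/\beta_0$ and $I_1=I(s_1)$. Since $\chi/\beta$ decreases, $f-f_0\le\chi_0I\le2y_0I$. Integrating over $[0,s_1]$ gives
$$y_0\le\tfrac12(2-y_0)\big(e^{2y_0I_1}-1\big).$$
So $y_0<2$ and $y_0I_1\ge\operatorname{artanh}(y_0/2)$. Multiplying power series shows that $(1-x^2/3)\operatorname{artanh}x\ge x$ on $(0,1)$. Hence
$$1/I_1\le2-y_0^2/6 .$$

Next, $(1/q)''=(1+\zeta)/q\ge1/q$, so $q_0/q\ge\cosh s-u_0\sinh s$. Integrating the inverse square gives $I_1\le1/(\coth s_1-u_0)$. Therefore
$$\coth s_1\le1+y_0-y_0^2/6\le7/3,$$
which is the claim.

### Step 6: the right end is a nut, and $S(s_1)>1/3$

Wherever $N\le0$, we have $(2-N)'\le2(2-N)$. Indeed, if $|u|\le1$, then $-N'=2+2u^2-2uN\le4-2N$. If $u<-1$, then $-N'<0$ by (5.2).

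Put $x=e^{2s}$. It follows that $2-N\le2\kappa x$, where $\kappa=2$ is always allowed by (5.6), and $\kappa=1$ is allowed if $N_0\ge0$.

The function $r=-v'/v$ satisfies $r'=r^2-Nr-8$. So, while $r\ge0$, the function $R=xr$ satisfies
$$\frac{dR}{dx}\le\frac{R^2}{2x^2}+\kappa R-4,\qquad R(1)=2.\tag{5.8}$$

Suppose the right end is a bolt. Then $v'^2-8v^2$ has the same value at both ends, and its derivative is $-2Nv'^2$. By (5.2), $N'<0$ at every zero of $N$. Hence $N_0>0$, and we may take $\kappa=1$.

Since $dR/dx=-N_0<0$ at $x=1$, initially $R<2-(x-1)^2$. At a first later point of equality with $R\ge0$, (5.8) would give
$$\frac{dR}{dx}\le\frac2{x^2}-2-(x-1)^2<-2(x-1).$$
The last inequality is equivalent to $x(x-1)(x-2)+2>0$. So there is no such point, and $R$ vanishes at some $x\le1+\sqrt2<5/2$. This contradicts (5.7) and Step 5.

The right end is therefore a nut, and $r>0$ on $[0,\infty)$. If $R\le7/5$ at some point, then (5.8) with $\kappa=2$ gives $dR/dx\le-11/50$ from then on, which is impossible. So $r>\frac75e^{-2s}$. By Step 5,
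$$-\log v(s_1)=\int_0^{s_1}r\,ds\ge\tfrac7{10}\big(1-\tfrac25\big)=0.42>\log\tfrac32 .$$
Thus $S(s_1)>1/3$.

### Step 7: the contradiction

On $[s_1,s_2]$ put $\ell=S'/S$. By (5.6) and (5.7),
$$1\le|u|\le\ell\le 2/S-2 .$$
On this interval $\Gamma$ increases from a negative value $-\gamma$ to $0$. Since $f$ increases and $ds\le dS/S$,
$$|u|-1=\int_{s_1}^s|\Gamma|\,e^fS^{-2}ds\le\tfrac12\gamma\, e^{f}\,(9-S^{-2}).$$
Moreover,
$$(|u|+1)(\ell-|u|)\le\tfrac14(\ell+1)^2\le\tfrac14\ell(\ell+3)\le\tfrac14\ell\,(2/S+1).$$
Insert both bounds in (5.4) and use $\ell\,ds=dS/S$:
$$\gamma=\int_{s_1}^{s_2}\Gamma'\,ds\le\frac\gamma4\int_{1/3}^{2/3}(9S^2-1)\Big(\frac2{S^2}+\frac1S\Big)dS=\frac\gamma4\Big(\frac92-\log2\Big)<\gamma .$$
This contradiction proves Proposition 5.1. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Pass to the universal cover. If $f$ is constant, then $M$ is compact and Einstein, and (F4) applies. If $\varphi$ is constant, then $\hat g$ is Kähler. Assume both are nonconstant.

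If $X\wedge Y\not\equiv0$, the result follows from Proposition 3.1 and (F3). If $X\wedge Y\equiv0$, Proposition 4.1 applies. We then conclude by Proposition 5.1 when $M$ is compact, and by (F5) otherwise. ∎

**Proof of Corollary B.** On the universal cover $\tilde M$, the function $f$ is bounded and proper. So $\tilde M$ is compact, and it is Kähler or Einstein by Theorem A. It remains to show that $M=\tilde M$.

The scalar curvature of $\hat g$ is nonnegative and has positive integral. Hence the conformal metric $g$ has positive total scalar curvature, so $c_1\cdot[\omega]>0$. Therefore $p_g(\tilde M)=0$. As $b_1(\tilde M)=0$, we get $\chi(\mathcal O_{\tilde M})=1$. This number is multiplicative under coverings, so the covering is trivial. ∎
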